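\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Outage exponent of a Gram matrix]{The Outage Exponent of a Gram Matrix with a Variance Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assump}{Assumption A-\hspace{-0.15cm}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\db}{\bar\partial}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{abstract}
Let $\Sigma_n=Y_n+\Lambda_n$, where $Y_n$ is a real or complex Gaussian matrix with a variance profile and $\Lambda_n$ is deterministic, and let $C_n=\frac1n\log\det(I+\Sigma_n^*\Sigma_n)$. We study the outage probability $\PP(C_n\le R)$ at speed $n^2$. For step profiles and Rice factor at most one, we determine the exponent at every rate and every signal-to-noise ratio, and the limiting eigenvalue distribution given an outage. Both come from the unique solution of a system of equations in free random variables. In the centered case this yields the exponent for every continuous profile. If the diagonal matrix $\Lambda_n$ is unrestricted, we prove that no algorithm can approximate the exponent. The positive results rest on a complex counterpart of the Bakry--\'Emery criterion: a circle-invariant, uniformly plurisubharmonic potential with bounded Hessian satisfies a dimension-free logarithmic Sobolev inequality.

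\medskip
\noindent{\sc R\'esum\'e.} Nous d\'eterminons l'exposant de la probabilit\'e de coupure d'un canal gaussien \`a profil de variance dont le facteur de Rice est au plus un, gr\^ace \`a un crit\`ere de Bakry--\'Emery complexe. Sans restriction sur la moyenne, aucun algorithme ne permet d'approcher cet exposant.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y_n$ be an $N\times n$ matrix with independent centered Gaussian entries of variances $\sigma^2(i/N,j/n)/n$, and let $\Lambda_n$ be deterministic and zero outside its diagonal. Set
\begin{equation}\label{model}
\Sigma_n=Y_n+\Lambda_n,\qquad C_n=\frac1n\log\det(I+\Sigma_n^*\Sigma_n).
\end{equation}
The variable $C_n$ is the mutual information per antenna of the wireless channel $\Sigma_n$, the signal-to-noise ratio being absorbed in $\sigma$ and $\Lambda_n$. On a slowly fading channel, reliability at rate $R$ is measured by the \emph{outage probability} $\PP(C_n\le R)$. This article is concerned with its exponential decay when $N$ and $n$ grow proportionally.

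Hachem, Loubaton and Najim \cite{HLN06} described the limiting eigenvalue distribution of $\Sigma_n\Sigma_n^*$ by a system of equations, which is solved by iteration whatever $\sigma$ and $\Lambda_n$ are. The typical value of $C_n$ is treated in \cite{HLN07}, and its Gaussian fluctuations, for $\Lambda_n=0$, in \cite{HLN08}. These results cover rates within $O(1/n)$ of the typical value. At a fixed distance below it, the outage probability decays at speed $n^2$, and much less is known.

For centered i.i.d.\ entries the eigenvalues form a Coulomb gas. Their large deviations are known \cite{BG,HP}, and Kazakopoulos, Mertikopoulos, Moustakas and Caire \cite{KMMC} computed the outage exponent. Some structured models reduce to spherical integrals \cite{GZ}. For Hermitian matrices with a general profile, Guionnet \cite{Gui} proved a large deviation upper bound at speed $n^2$, while the principle of \cite{DGH} concerns the largest eigenvalue, at speed $n$. The obstacle at speed $n^2$ is that the Laplace transform of $C_n$ is a multi-matrix integral with a non-convex potential. Such integrals are understood for convex potentials \cite{GS,Jek}. In general, even the existence of their limit is a well-known problem; see \cite{GM,Jek26}.

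We show that a system of equations does govern the outage exponent for a large class of channels. Suppose that the profile is a step function of the row index, and that the Rice factor is at most one in the sense of (A-\ref{A3}) below. This includes $\Lambda_n=0$. With $\beta=1$ for real entries and $\beta=2$ for complex ones,
$$
\lim_{n\to\infty}\frac1{n^2}\log\PP(C_n\le R)=-\frac\beta2\int_0^\infty\bigl(r(\theta)-R\bigr)_+\,d\theta\qquad(R>0).
$$
Here $r(\theta)$ is the trace of $\log(1+s^*s)$, where $s$ solves the distributional equations \eqref{sys1}--\eqref{sys2}. They have a unique solution, which iteration reaches geometrically fast. Neither separability of the profile nor smallness of the signal-to-noise ratio is assumed.

We also show that such a description is impossible for the whole family \eqref{model}. For step profiles and diagonal means with rational values, no algorithm can estimate the exponent, even within an additive error of one in both the rate and the exponent.

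The main tool for the positive result is a functional inequality on $\C^D$. The criterion of Bakry and \'Emery \cite{BE} gives a logarithmic Sobolev inequality for uniformly convex potentials. We prove that, under invariance by $z\mapsto e^{it}z$, uniform plurisubharmonicity and a bound on the Hessian suffice. The closest earlier result is the variance inequality for invariant functions that follows from H\"ormander's $L^2$ estimate (Berndtsson \cite{Ber}, Cordero-Erausquin \cite{CE}; see also \cite{BC}). Our proof uses extremal functions in the manner of Rothaus \cite{Rot}. Its new ingredient is to add the generator of the rotations to the Dirichlet form.

Some other ideas are borrowed. Large-$n$ limits are deduced from dimension-free convergence of a dynamics in \cite{GS,Jek}. Entropy contraction for a two-block Gibbs sampler is derived from a logarithmic Sobolev inequality in \cite{CCSW}. The negative result relies on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} and on a reduction of Harris \cite{Har}, and the link between colouring and low-rank completion goes back to Peeters \cite{Pee}.

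Section \ref{results} gives the assumptions and the statements. The logarithmic Sobolev inequality is proved in Section \ref{sec-lsi}. Sections \ref{sec-system} and \ref{sec-outage} deal with the system and with the exponent, and Section \ref{sec-undec} with undecidability. Section \ref{further} treats continuous profiles and discusses the scope of the results.

\section{Large Deviations of the Mutual Information}\label{results}

\subsection{Notations and Assumptions}
We write $\tr=\frac1n\Tr$, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\KL$ for relative entropy. A \emph{Ginibre matrix} has i.i.d.\ centered Gaussian entries of variance $1/n$, real if $\beta=1$ and circular complex if $\beta=2$. The index $n$ is often omitted.

\begin{assump}\label{A1}
The $n\times n$ matrix $\Sigma$ is given by
$$
\Sigma=\Lambda+\sum_{a=1}^pP_aXB_a,
$$
where $X$ is Ginibre and $p$ is fixed. The other matrices are deterministic, and real if $\beta=1$. The $P_a$ are diagonal projections with sum $I$, and the $B_a$ are Hermitian.
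\end{assump}

\begin{assump}\label{A2}
The norms $\|\Lambda\|$ and $\|B_a\|$ are bounded by a constant $b$. The family $\mathbf A_n=(\Lambda,(P_a),(B_a))$ converges in $*$-distribution to a family $\mathbf a=(\lambda,(p_a),(b_a))$ in a tracial $W^*$-probability space.
\end{assump}

\begin{assump}[Rice factor at most one]\label{A3}
With $\alpha_a=\tr P_a$, one has $\Lambda^*P_a\Lambda\le\alpha_aB_a^2$ for every $a$.
\end{assump}

With $Y=\Sigma-\Lambda$, the last condition reads $\Lambda^*P_a\Lambda\le\E\,Y^*P_aY$. Thus each group of receive antennas gets no more direct power than scattered power, from any transmit direction.

\begin{rem}\label{rem-model}
Consider \eqref{model} with $N\le n$ and $N/n\to c>0$. Suppose that $\sigma(u,v)=\sigma_a(v)$ for $u$ in the $a$th interval of a finite partition, each $\sigma_a$ being bounded and piecewise continuous. Take $B_a=\mathrm{diag}(\sigma_a(j/n))$ and add a group of $n-N$ zero rows. Then (A-\ref{A1}) holds. So does (A-\ref{A2}) when the $\Lambda_{ii}$ are nonnegative and bounded and the empirical measure of $(i/N,\Lambda_{ii}^2)$ converges, as in \cite{HLN06}. Assumption (A-\ref{A3}) becomes $\Lambda_{ii}^2\le\alpha_a\sigma_a^2(i/n)$ for the rows $i$ of group $a$.
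\end{rem}

\subsection{Free variables and Gaussian estimates}
We use four standard facts.

\begin{enumerate}
\item[(F1)] If $G$ is an $n\times k$ Ginibre matrix with $k\le\theta_0n$, then $\PP(\|G\|\ge C+t)\le e^{-nt^2/2}$ for $t\ge0$, with $C=C(\theta_0)$. If $k=n$, then $\|G\|\to2$ in probability.

\item[(F2)] Take independent square Ginibre matrices, independent matrices $GG^*$ with $k/n\to\theta$, and a bounded deterministic family that converges in $*$-distribution (real if $\beta=1$). They are asymptotically $*$-free in probability \cite{AGZ,CS}. A square Ginibre matrix tends to a standard circular element. The matrix $GG^*$ tends to a free Poisson element of rate $\theta$, whose free cumulants all equal $\theta$.

\item[(F3)] Say that a probability measure $\mu$ on a Euclidean space satisfies $\mathrm{LSI}(C)$ if
$$
\int u^2\log u^2\,d\mu\le C\int|\nabla u|^2d\mu
$$
for all smooth real $u$ with $\int u^2d\mu=1$. For a smooth potential with bounded Hessian, this implies $W_2^2(\nu,\mu)\le C\,\KL(\nu|\mu)$ for all $\nu$, where $W_2$ is the Wasserstein distance \cite{OV}. For a real Gaussian measure with covariance at most $vI$, one may take $C=2v$.

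\item[(F4)] For large $n$, every deterministic $X^0$ (real if $\beta=1$) and every $\epsilon\in(0,1]$,
\begin{equation}\label{ball}
\PP(\|X-X^0\|\le\epsilon)\ge\tfrac12(\epsilon/3)^{\beta n^2}e^{-\beta n\|X^0\|_F^2/2}.
\end{equation}
Indeed, translating a symmetric set costs at most the last factor, and scaling gives $\PP(\|X\|\le\epsilon)\ge(\epsilon/3)^{\beta n^2}\PP(\|X\|\le3)$.
\end{enumerate}

By a \emph{law} we mean the joint $*$-distribution $\tau$ of a family $(s,\mathbf a)$ in a tracial $W^*$-probability space. It is \emph{matricial} if it is the limit, along a subsequence, of $(\Sigma_n^0,\mathbf A_n)$ for some complex matrices $\Sigma_n^0$ of bounded norm.

\subsection{The system of equations and the outage exponent}
Fix $\theta\ge0$. Let $x$ be standard circular and $w$ free Poisson of rate $\theta$, with $x$, $w$ and $(s,\mathbf a)$ $*$-free. Set
\begin{align}
\omega&=(1+s^*s)^{-1/2}\,w\,(1+s^*s)^{-1/2},\label{sys1}\\
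s'&=\sum_{a=1}^pp_a\Bigl[\lambda(1+\omega b_a^2)^{-1}+x\,(1+b_a\omega b_a)^{-1/2}b_a\Bigr].\label{sys2}
\end{align}
If $(s,\mathbf a)$ has law $\tau$, we denote the law of $(s',\mathbf a)$ by $\T_\theta\tau$. A solution of the system is a fixed point of $\T_\theta$.

\begin{theo}\label{th-system}
Assume (A-\ref{A1})--(A-\ref{A3}). For every $\theta\ge0$, the system \eqref{sys1}--\eqref{sys2} has exactly one matricial solution $\tau_\theta$. For every matricial $\tau$, the moments of $\T_\theta^m\tau$ converge geometrically to those of $\tau_\theta$. The function
$$
r(\theta)=\tau_\theta\bigl(\log(1+s^*s)\bigr)
$$
is continuous and nonincreasing on $[0,\infty)$, and tends to $0$ at infinity.
\end{theo}

At $\theta=0$ the solution is $s=\lambda+\sum_ap_axb_a$. In the setting of Remark \ref{rem-model}, the distribution of $s^*s$ is then the limit found in \cite{HLN06}.

\begin{theo}\label{th-outage}
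Assume (A-\ref{A1})--(A-\ref{A3}), with $\beta=1$ or $2$.
\begin{enumerate}
\item For every $R>0$,
$$
\lim_{n\to\infty}\frac1{n^2}\log\PP(C_n\le R)=-\frac\beta2J(R),\qquad J(R)=\int_0^\infty\bigl(r(\theta)-R\bigr)_+d\theta .
$$
\item Let $r(\theta)=R>0$. Under $\PP(\,\cdot\mid C_n\le R)$, the empirical eigenvalue distribution of $\Sigma^*\Sigma$ converges weakly, in probability, to the distribution of $s^*s$ under $\tau_\theta$.
\end{enumerate}
\end{theo}

A \emph{block channel} is given by an integer $d$ and nonnegative rationals $\ell_a$ and $\sigma_{aa'}$, where $1\le a,a'\le d$. For $n=dm$, its matrix $\Sigma$ has $m\times m$ blocks $\ell_a\delta_{aa'}I_m+\sigma_{aa'}X_{aa'}$, where the $X_{aa'}$ are the blocks of a Ginibre matrix. This is a case of \eqref{model}.

\begin{theo}\label{th-undec}
Let $\beta=1$ or $2$. No algorithm, given a block channel and positive rationals $R$ and $E$, answers \emph{(a)} whenever the first of the following properties holds and \emph{(b)} whenever the second holds:
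\begin{enumerate}
\item[(a)] $\PP(C_n\le R)\ge e^{-En^2}$ for all large $m$;
\item[(b)] $\PP(C_n\le R+1)\le e^{-(E+1)n^2}$ for all large $m$.
\end{enumerate}
\end{theo}

To state the functional inequality, write $\partial_k=\partial/\partial z_k$, $\db_k=\partial/\partial\bar z_k$, $\phi_{k\bar l}=\partial_k\db_l\phi$, and so on. The symbol $\nabla$ denotes the real gradient.

\begin{theo}\label{th-lsi}
Let $\phi:\C^D\to\mathbb R$ be smooth, with bounded second derivatives, and satisfy $\phi(e^{it}z)=\phi(z)$ for all real $t$. Assume that, at every point and for all $\xi\in\C^D$,
$$
\sum_{k,l}\phi_{k\bar l}\,\xi_k\bar\xi_l\ge|\xi|^2,\qquad\Bigl|\sum_{k,l}\phi_{kl}\,\xi_k\xi_l\Bigr|\le\kappa|\xi|^2 .
$$
Then the probability measure $\mu\propto e^{-\phi}dz$ satisfies $\mathrm{LSI}(1+\kappa)$.
\end{theo}

\begin{rem}
The test functions need not be invariant. For $\kappa=0$ the constant is the sharp Gaussian one. Under the same bounds the Bakry--\'Emery criterion gives $1/(1-\kappa)$, and only when $\kappa<1$.
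\end{rem}

\section{Proof of Theorem \ref{th-lsi}}\label{sec-lsi}

In this section functions are complex valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. The function $\phi-|z|^2$ is subharmonic and radial on every complex line through $0$, hence nondecreasing along rays. Therefore $e^{-\phi}$ is integrable and $|\nabla\phi(z)|\ge2|z|$. Define
$$
\Box=\sum_k(-\partial_k\db_k+\phi_k\db_k),\quad
\overline\Box=\sum_k(-\partial_k\db_k+\phi_{\bar k}\partial_k),\quad
Q=\sum_k(z_k\partial_k-\bar z_k\db_k).
$$
On $C_c^\infty$ we have $\langle\Box u,u\rangle=\|\db u\|^2$ and $\langle\overline\Box u,u\rangle=\|\partial u\|^2$. The operator $Q$ is symmetric, since $iQ$ generates the rotations, which preserve $\mu$.

We shall integrate by parts through the following observation. Let $K$ be a real linear combination of $\Box$, $\overline\Box$, $Q$ and a bounded real function, with principal part $-\gamma\Delta$. For smooth $v$ and real $\chi\in C_c^\infty$,
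$$
\langle K(\chi v),\chi v\rangle=\re\langle Kv,\chi^2v\rangle+\gamma\int|\nabla\chi|^2|v|^2d\mu .
$$
Suppose that the left side is nonnegative for all radial $\chi$. Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$ gives
\begin{equation}\label{cutoff}
\re\langle Kv,v\rangle\ge0\qquad\text{provided that }v,Kv\in L^2(\mu).
\end{equation}

\subsection{Step 1: the generator of the rotations is controlled by the energy}
We claim that
\begin{equation}\label{charge}
-\|\db u\|^2\le\langle Qu,u\rangle\le\|\partial u\|^2\qquad(u\in C_c^\infty).
\end{equation}
Let $\mathcal H_j\subset L^2(\mu)$ consist of the functions with $u(e^{it}z)=e^{-ijt}u(z)$. By Fourier decomposition and conjugation, it suffices to prove that $\Box\ge j$ on $C_c^\infty\cap\mathcal H_j$ for all $j\ge0$. The case $j=0$ is clear.

Assume the claim for $j-1$, and consider the Friedrichs extension of $\Box$ on $\mathcal H_j$. If the claim fails for $j$, the spectral subspace of some interval $[0,e]$ with $e<j$ contains a function $u\ne0$. It lies in the domain of every power of $\Box$. Hence it is smooth, and $\db u$ and $\db\Box u$ are in $L^2(\mu)$. We have $\db_lu\in\mathcal H_{j-1}$ and
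$$
\Box\db_lu=\db_l\Box u-\sum_k\phi_{k\bar l}\,\db_ku .
$$
Apply \eqref{cutoff} to $K=\Box-(j-1)$ and $v=\db_lu$, and sum over $l$:
$$
j\|\db u\|^2\le\re\langle\db\Box u,\db u\rangle=\|\Box u\|^2\le e\|\db u\|^2 .
$$
Thus $u$ is entire. An entire function in $\mathcal H_j$ with $j\ge1$ vanishes, which is a contradiction. This proves \eqref{charge}.

\subsection{Step 2: an extremal function}
Fix $c>2(1+\kappa)$, so that $(c-1)^2>1+2c\kappa$. Choose $a>a'>0$ with $a+a'=2c$, and with $a'$ so small that
\begin{equation}\label{choice}
(c-1)^2>(1+a\kappa)(1+a'\kappa).
\end{equation}
Put
$$
\mathcal L=a\Box+a'\overline\Box+\tfrac{a-a'}2\,Q,\qquad\mathcal E(u)=\langle\mathcal Lu,u\rangle .
$$
By \eqref{charge}, $\mathcal E(u)$ lies between two positive multiples of $\|\nabla u\|^2$. It therefore extends to a closed form on the Sobolev space $H^1(\mu)$. For real $v$, we have $\langle Qv,v\rangle=0$ and $\mathcal E(v)=\frac c2\|\nabla v\|^2$.

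The embedding $H^1(\mu)\subset L^2(\mu)$ is compact. This follows from Rellich's theorem and the inequality
$$
\|\nabla u\|^2\ge\int\bigl(\tfrac14|\nabla\phi|^2-\tfrac12\Delta\phi\bigr)|u|^2d\mu ,
$$
whose weight tends to infinity with $|z|$.

For $0<\epsilon<1$ and $y\ge0$, set
$$
\Theta(y)=\int_1^y\log\frac{t+\epsilon}{1+\epsilon t}\,dt .
$$
This function is smooth, nonnegative, convex and Lipschitz, with $\Theta(1)=0$ and $y\Theta''(y)\le1$. By compactness, the functional $\int\Theta(|v|^2)d\mu-\mathcal E(v)$ has a maximizer $u$ among the complex functions $v\in H^1(\mu)$ with $\|v\|=1$.

Let $g=\Theta'(|u|^2)$, a bounded function. For $\|v\|=1$, convexity and maximality give
$$
\int g\,(|v|^2-|u|^2)\,d\mu\le\int\bigl(\Theta(|v|^2)-\Theta(|u|^2)\bigr)d\mu\le\mathcal E(v)-\mathcal E(u).
$$
So $u$ is a ground state of $\mathcal L-g$. That is, for some real $e$, the operator $K=\mathcal L-g-e$ is nonnegative and $Ku=0$. By elliptic regularity and bootstrapping, $u$ and $g$ are smooth.

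\subsection{Step 3: the extremal function is constant}
Since $[\db_l,Q]=-\db_l$ and $[\partial_l,Q]=\partial_l$, differentiating $Ku=0$ gives
\begin{align*}
K\db_lu&=u\,\db_lg-a\sum_k\phi_{k\bar l}\db_ku-a'\sum_k\phi_{\bar k\bar l}\partial_ku+\tfrac{a-a'}2\,\db_lu,\\
K\partial_lu&=u\,\partial_lg-a\sum_k\phi_{kl}\db_ku-a'\sum_k\phi_{l\bar k}\partial_ku-\tfrac{a-a'}2\,\partial_lu .
\end{align*}
The bound $y\Theta''(y)\le1$ shows that $|u\,\db_lg|$ and $|u\,\partial_lg|$ are at most $|\partial_lu|+|\db_lu|$. Both right sides thus belong to $L^2(\mu)$. By polarization, the matrix $(\phi_{kl})$ has norm at most $\kappa$. Applying \eqref{cutoff} to $\db_lu$ and to $\partial_lu$, and summing over $l$, we obtain
\begin{align*}
(c-1)\|\db u\|^2&\le(1+a'\kappa)\|\partial u\|\,\|\db u\|,\\
(c-1)\|\partial u\|^2&\le(1+a\kappa)\|\partial u\|\,\|\db u\| .
\end{align*}
Multiplying these inequalities and using \eqref{choice} shows that $\|\partial u\|\,\|\db u\|=0$. Each of the two norms then vanishes.

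Hence $u$ is a constant of modulus one, and the maximum equals $0$. For real $v$ with $\|v\|=1$ we conclude that $\int\Theta(v^2)d\mu\le\frac c2\|\nabla v\|^2$. As $\epsilon\to0$, $\Theta(y)$ tends to $y\log y-y+1$. Fatou's lemma and the limit $c\downarrow2(1+\kappa)$ complete the proof. \qed

\section{Proof of Theorem \ref{th-system}}\label{sec-system}

The system is the large-$n$ limit of a Gibbs sampler. We define this sampler, prove that it contracts in the complex case, and pass to the limit. The real case then follows because the limit does not depend on $\beta$.

Fix $\theta_0$ and an integer $k\le\theta_0n$. Let $\PP_k$ be the law of $X$ with density proportional to $e^{-\beta nkC_n/2}$ with respect to $\PP$, and let $\E_k$ be its expectation. Constants $C$ depend only on $b$, $p$, $\theta_0$ and their subscripts. For $k=0$, the matrix $V$ below is empty and the sampler draws directly from $\PP$.

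\subsection{Step 1: a Gibbs sampler}
By (A-\ref{A3}), we can write $P_a\Lambda=\sqrt{\alpha_a}\,E_aB_a$ with $\|E_a\|\le1$ and $P_aE_a=E_a$. Let $V$ be an $n\times k$ matrix, real if $\beta=1$. Consider the probability measure
$$
\pi(dX,dV)\propto\exp\Bigl(-\frac{\beta n}2\bigl(\|X\|_F^2+\|V\|_F^2+\|\Sigma V\|_F^2\bigr)\Bigr)dX\,dV .
$$
Its $X$-marginal is $\PP_k$, and both conditional laws are Gaussian. Given $X$,
\begin{equation}\label{condV}
V=(I+\Sigma^*\Sigma)^{-1/2}G,
\end{equation}
where $G$ is $n\times k$ Ginibre. Put $\Omega=VV^*$ and $S_a=(I+B_a\Omega B_a)^{-1}$. Completing the square shows that, given $V$,
\begin{equation}\label{condX}
X=\sum_aP_a\bigl[-\Lambda\Omega B_aS_a+G'S_a^{1/2}\bigr]
=\sum_a\bigl[\sqrt{\alpha_a}E_a(S_a-I)+P_aG'S_a^{1/2}\bigr],
\end{equation}
where $G'$ is square Ginibre. Since $I-\Omega B_aS_aB_a=(I+\Omega B_a^2)^{-1}$, the corresponding channel is
\begin{equation}\label{condS}
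\Sigma=\sum_aP_a\bigl[\Lambda(I+\Omega B_a^2)^{-1}+G'S_a^{1/2}B_a\bigr].
\end{equation}

Start from any matrix $\Sigma_0$, real if $\beta=1$, and alternate these two steps with fresh Ginibre matrices. This gives a chain
$$
\Sigma_0\to V_0\to(X_1,\Sigma_1)\to V_1\to(X_2,\Sigma_2)\to\cdots
$$
Whatever the conditioning, \eqref{condV} and \eqref{condX} imply
\begin{equation}\label{norms}
\|V\|\le\|G\|,\qquad\|X\|\le p\,(1+\|G'\|).
\end{equation}

\subsection{Step 2: the auxiliary matrix satisfies a logarithmic Sobolev inequality}

\begin{lemma}\label{lem-V}
For $\beta=2$, the law of $z=\sqrt n\,V$ under $\pi$ satisfies $\mathrm{LSI}(1+b^2)$.
\end{lemma}

\begin{proof}
Integrate out $X$ row by row. A row of group $a$ whose row of $\Lambda$ is $\ell$ contributes the factor
$$
\det(I+V^*B_a^2V)^{-1}\exp\bigl(-n\,\ell V(I+V^*B_a^2V)^{-1}V^*\ell^*\bigr).
$$
Hence $z$ has the circle-invariant potential $\phi=|z|^2+\psi$, where
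\begin{align*}
\psi&=n\sum_a\alpha_ah_{K_a}(B_aV),\qquad K_a=E_a^*E_a,\\
h_K(Z)&=\log\det(I+Z^*Z)+\Tr KZ(I+Z^*Z)^{-1}Z^*.
\end{align*}
Let $0\le K\le I$, $T=(I+Z^*Z)^{-1}$ and $\tilde T=(I+ZZ^*)^{-1}$. We have $ZTZ^*=I-\tilde T$ and $Z^*\tilde TZ=I-T$. Differentiating $h_K(Z+\zeta W)$ at $\zeta=0$ gives
\begin{align*}
\partial_\zeta\db_\zeta h_K&=\Tr\bigl[W^*\tilde TW\,(T-Z^*\tilde TK\tilde TZ)\bigr]+\Tr\bigl[K\tilde TWTW^*\tilde T\bigr],\\
\partial_\zeta^2h_K&=-\Tr\bigl[(I+2K\tilde T)(WZ^*\tilde T)^2\bigr].
\end{align*}
Now $Z^*\tilde TK\tilde TZ\le Z^*\tilde T^2Z=Z^*ZT^2\le T$. So the first expression lies in $[0,2\|W\|_F^2]$. Since $\|Z^*\tilde T\|\le\frac12$, the second has modulus at most $\frac34\|W\|_F^2$. As $\sum_a\alpha_a=1$, Theorem \ref{th-lsi} applies with $\kappa=b^2$.
\end{proof}

\subsection{Step 3: contraction of the complex sampler}

\begin{lemma}\label{lem-contract}
Let $\beta=2$. There is $q<1$, depending only on $b$, $p$ and $\theta_0$, with the following property. If $\|\Sigma_0\|\le L$ and $m\ge1$, then $X_m$ can be coupled with a matrix $X$ of law $\PP_k$ so that
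$$
\frac1n\,\E\|X_m-X\|_F^2\le C_L\,(q^m+n^{-2}).
$$
\end{lemma}

\begin{proof}
Let $H_m$ be the relative entropy of the law of $V_m$ with respect to the $V$-marginal of $\pi$. The relative entropy of $V_0$ with respect to the Ginibre law is at most $k\log\det(I+\Sigma_0^*\Sigma_0)$. Since $0\le\psi\le2b^2|z|^2$, it follows that $H_0\le C_Ln^2$.

By data processing, the relative entropy of $(X_{m+1},V_{m+1})$ with respect to $\pi$ is at most $H_m$. The chain rule gives
$$
\E\,\KL\bigl(\mathrm{law}(X_{m+1}\mid V_{m+1})\,\big|\,\pi(\,\cdot\mid V_{m+1})\bigr)\le H_m-H_{m+1}.
$$
Apply (F3) to the Gaussian law \eqref{condX}. We obtain a matrix $X'$, with conditional law $\pi(\,\cdot\mid V_{m+1})$, such that
\begin{equation}\label{drop}
n\,\E\|X_{m+1}-X'\|_F^2\le H_m-H_{m+1}.
\end{equation}
Denote its channel by $\Sigma'$.

Given $X$, the log-density of $z=\sqrt nV$ has gradient $-2(I+\Sigma^*\Sigma)z$. For a mixture over $X$, the gradient of the log-density is the conditional expectation of this quantity given $z$. Let $\varrho$ be the density of $\sqrt nV_{m+1}$ with respect to the law of $z$ under $\pi$. Then
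$$
\nabla\log\varrho(\sqrt nV_{m+1})=-2\sqrt n\;\E\bigl[(\Sigma_{m+1}^*\Sigma_{m+1}-\Sigma'^*\Sigma')V_{m+1}\bigm|V_{m+1}\bigr].
$$
Lemma \ref{lem-V}, applied to $\sqrt\varrho$, and Jensen's inequality yield
$$
H_{m+1}\le(1+b^2)\,n\,\E\bigl\|(\Sigma_{m+1}^*\Sigma_{m+1}-\Sigma'^*\Sigma')V_{m+1}\bigr\|_F^2 .
$$
On the event that $\|V_{m+1}\|$, $\|X_{m+1}\|$ and $\|X'\|$ are below a large constant, the squared norm is at most $C\|X_{m+1}-X'\|_F^2$. By \eqref{norms} and (F1), the complementary event contributes at most $C$ to the right side, uniformly in $m$.

With \eqref{drop}, this gives $H_{m+1}\le C(H_m-H_{m+1}+1)$. Setting $q=C/(C+1)$, we get $H_m\le q^mH_0+C$. By Lemma \ref{lem-V} and (F3), $V_{m-1}$ can then be coupled with an equilibrium matrix $V$ so that
$$
\frac1n\,\E\|V_{m-1}-V\|_F^2\le C_L(q^m+n^{-2}).
$$
The maps $Z\mapsto(I+ZZ^*)^{-1}$ and $Z\mapsto(I+ZZ^*)^{-1/2}$ are Lipschitz for $\|\cdot\|_F$, with absolute constants. Indeed, they are corners of Lipschitz functions of the Hermitian dilation of $Z$. Applying \eqref{condX} to $V_{m-1}$ and to $V$, with the same independent $G'$, gives the required coupling.
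\end{proof}

\subsection{Step 4: existence and uniqueness of the solution}
Let $k/n\to\theta$. For a $*$-polynomial $f$ in $(s,\mathbf a)$, write $f(\Sigma)$ for $f(\Sigma,\mathbf A_n)$. Suppose that $\|\Sigma_0\|\le L$ and that $(\Sigma_0,\mathbf A_n)$ converges to $\tau$ along a subsequence. For both values of $\beta$ and every fixed $m$, along that subsequence,
\begin{equation}\label{finite}
\E\bigl|\tr f(\Sigma_m)-\T_\theta^m\tau(f)\bigr|\longrightarrow0 .
\end{equation}
To see this, restrict to the event that the $2m$ Ginibre matrices involved have bounded norms. On this event, the inverses and square roots in \eqref{condV} and \eqref{condX} can be approximated by polynomials, uniformly in spectral norm. Then (F2) applies, and the formulas for $\Omega$ and $\Sigma$ become \eqref{sys1} and \eqref{sys2}. The complementary event is negligible by \eqref{norms} and (F1).

Now let $\beta=2$. By \eqref{norms}, all moments of the spectral norms of $\Sigma_m$ and $\Sigma$ are bounded uniformly in $m$ and $n$. Lemma \ref{lem-contract}, \eqref{finite} and the Cauchy--Schwarz inequality therefore give, along the subsequence,
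\begin{equation}\label{compare}
\limsup_n\E_k\bigl|\tr f(\Sigma)-\T_\theta^m\tau(f)\bigr|\le C_{f,L}\,q^{m/2}.
\end{equation}
First take $\Sigma_0=0$, for which no subsequence is needed. By \eqref{compare}, the sequence $\T_\theta^m\tau(f)$ is Cauchy. Calling its limit $\tau_\theta(f)$, we have
\begin{equation}\label{tilted}
\E_k\bigl|\tr f(\Sigma)-\tau_\theta(f)\bigr|\longrightarrow0 .
\end{equation}
In particular $\tau_\theta$ is a matricial law. For any other matricial $\tau$, \eqref{compare} and \eqref{tilted} imply
\begin{equation}\label{geometric}
|\T_\theta^m\tau(f)-\tau_\theta(f)|\le C_{f,L}\,q^{m/2}.
\end{equation}
The norm of $s$ stays bounded along the iteration, and polynomial approximation shows that $\T_\theta$ is continuous on laws of bounded norm. Hence $\T_\theta\tau_\theta=\tau_\theta$. Uniqueness follows from \eqref{geometric}.

\subsection{Step 5: the real case and the function $r$}
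Inequality \eqref{geometric} concerns only the map $\T_\theta$. It is thus available when $\beta=1$, by applying Step 4 to the complex model with the same $\mathbf A_n$. Combining it with \eqref{finite}, and extracting subsequences, we get for both values of $\beta$
$$
\limsup_n\sup_{\|\Sigma_0\|\le L}\E\bigl|\tr f(\Sigma_m)-\tau_\theta(f)\bigr|\le C_{f,L}\,q^{m/2}.
$$
By \eqref{norms}, $\|\Sigma_1\|$ is below a fixed constant with probability tending to one, whatever $\Sigma_0$ is. So for an arbitrary random starting point and $m\ge1$,
\begin{equation}\label{forget}
\limsup_n\E\bigl|\tr f(\Sigma_m)-\tau_\theta(f)\bigr|\le C_f\,q^{m/2}.
\end{equation}
Starting from the stationary law $\PP_k$ and letting $m\to\infty$ proves \eqref{tilted} for $\beta=1$ too.

Define the concave function
$$
F_n(t)=-\frac2{\beta n^2}\log\E\,e^{-\beta n^2tC_n/2}\qquad(t\ge0).
$$
By \eqref{tilted} and \eqref{norms}, $\E_k|C_n-r(\theta)|\to0$. Thus $F_n'(k/n)=\E_kC_n\to r(\theta)$ for \emph{every} sequence with $k/n\to\theta$. Consequently $r$ is nonincreasing and, by a diagonal argument, continuous. Since $F_n'$ is monotone and uniformly bounded,
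\begin{equation}\label{free-energy}
F_n(\theta)\longrightarrow F(\theta):=\int_0^\theta r(t)\,dt\qquad\text{locally uniformly}.
\end{equation}

Finally, $\Sigma$ vanishes at the bounded matrix $X^0=-\sum_a\sqrt{\alpha_a}E_a$. By \eqref{ball}, $\PP(C_n\le\epsilon)\ge e^{-C_\epsilon n^2}$ for every $\epsilon>0$. Hence $F(\theta)\le\epsilon\theta+2C_\epsilon$ for all $\theta$, and $r(\theta)\to0$ at infinity. \qed

\section{Proof of Theorem \ref{th-outage}}\label{sec-outage}

\subsection{The exponent}
Since $r$ is nonincreasing and tends to $0$, we have $J(R)=\sup_{\theta\ge0}(F(\theta)-\theta R)$. This function is finite and convex on $(0,\infty)$, hence continuous. The upper bound follows from \eqref{free-energy} and Chernoff's inequality
$$
\PP(C_n\le R)\le\exp\Bigl(\frac{\beta n^2}2\bigl(\theta R-F_n(\theta)\bigr)\Bigr).
$$

If $R>r(0)$, the probability tends to one and $J(R)=0$. Otherwise let $0<R'<R$, choose $\theta$ with $r(\theta)=R'$, and take $k=\lfloor\theta n\rfloor$. We have
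\begin{equation}\label{density}
\frac{d\PP}{d\PP_k}=\exp\Bigl(\frac{\beta n^2}2\bigl(\tfrac kn\,C_n-F_n(\tfrac kn)\bigr)\Bigr),
\end{equation}
and $C_n\to R'$ in $\PP_k$-probability. Therefore
$$
\liminf_n\frac1{n^2}\log\PP(C_n\le R)\ge\frac\beta2\bigl(\theta R'-F(\theta)\bigr)=-\frac\beta2J(R').
$$
Letting $R'\uparrow R$ proves the first assertion.

\subsection{The eigenvalues given an outage}
Let $r(\theta)=R$ and $k=\lfloor\theta n\rfloor$. Start the sampler from a matrix $X_0$ of law $\PP(\,\cdot\mid C_n\le R)$. By \eqref{density} and the first assertion,
$$
\KL(\mathrm{law}\,X_0\,|\,\PP_k)\le\frac{\beta n^2}2\bigl(J(R)+\theta R-F(\theta)+o(1)\bigr)=o(n^2).
$$
By data processing, each pair $(X_m,V_m)$ has relative entropy $o(n^2)$ with respect to $\pi$. By the chain rule, the conditional law of $X_m$ given $V_m$ has mean relative entropy $o(n^2)$ with respect to $\pi(\,\cdot\mid V_m)$. The latter is the conditional law of $X_{m+1}$.

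Applying (F3) to this Gaussian law, we find that the laws of $X_m$ and $X_{m+1}$ are at $W_2$ distance $o(1)$ for the norm $n^{-1/2}\|\cdot\|_F$. The same then holds for $X_0$ and $X_m$, for each fixed $m$. By the Hoffman--Wielandt inequality, the empirical singular value distributions of $\Sigma_0$ and $\Sigma_m$ can be coupled so that their distance tends to zero in probability. Use \eqref{forget} and let $m\to\infty$ to conclude. \qed

\section{Proof of Theorem \ref{th-undec}}\label{sec-undec}

Call a finite graph \emph{approximately colourable} if the following holds for every $\epsilon>0$. There are an integer $m$ and $m\times m$ orthogonal projections $e_{x,c}$, indexed by vertices $x$ and colours $c\in\mathbb Z/3$, such that
$$
\sum_ce_{x,c}=I\ \text{ for every }x,\qquad\frac1m\|e_{x,c}e_{y,c}\|_F^2\le\epsilon\ \text{ for every edge }xy\text{ and every }c .
$$
By \cite{KPS}, this says that the quantum approximate chromatic number satisfies $\chi_{qa}\le3$. By passing to real forms, taking direct sums and padding, the projections can then be chosen real and of any sufficiently large size.

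We use two published results. By \cite{MIP}, one can compute from a Turing machine a synchronous game that has a perfect quantum approximate strategy if and only if the machine halts. By \cite{Har}, one can compute from a synchronous game a graph for which $\chi_{qa}\le3$ if and only if the game has such a strategy. Consequently, \emph{the graphs that are not approximately colourable do not form a recursively enumerable set}.

\subsection{Step 1: the channels attached to a graph}
Let $i$ range over the pairs $(x,c)$, let $v\ge3$ be their number, and put $d=v+3$. Write $(x,c)\sim(y,c')$ if $x=y$ and $c\ne c'$, or if $xy$ is an edge and $c=c'$. For integers $j,t\ge1$, define the block channel
$$
\Sigma=j\begin{pmatrix}I_{3m}&W\\U^*&M\end{pmatrix}.
$$
Here $W$ and $U^*$ are $t^{-1}$ times the corresponding parts of $X$. We split $U$ and $W$ into blocks $U_i$ and $W_i$ of size $3m\times m$. The blocks of $M$ are $M_{ii}=I_m$, $M_{ii'}=0$ if $i\sim i'$, and the corresponding blocks of $X$ otherwise. The mean of $\Sigma$ is diagonal, as required.

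In this section $|Z|^2=\frac1m\|Z\|_F^2$, and $|Z|_1$ is the trace norm divided by $m$. Put
$$
\Xi=M-U^*W,\qquad\mathcal N=|U|^2+|W|^2 .
$$
The determinant $\det(I+\Sigma^*\Sigma)$ is the sum of the squared moduli of all minors of $\Sigma$. Keeping those that contain the upper left block gives
\begin{equation}\label{lower}
d\,C_n\ge6\log j+\frac1m\log\det(I+j^2\Xi^*\Xi).
\end{equation}
On the other hand, $\Sigma-j\,\mathrm{diag}(0,\Xi)$ has rank $3m$. So the squares of the singular values of $\Sigma$ beyond the first $3m$ sum to at most $j^2\|\Xi\|_F^2$, and
\begin{equation}\label{upper}
d\,C_n\le3\log(1+\|\Sigma\|^2)+j^2|\Xi|^2 .
\end{equation}
Compute an integer $R_j$ with $4\le R_j-\frac6d\log j\le6$, and set
$$
E_{j,t}=\beta vt^2/d+50jd .
$$

\subsection{Step 2: approximately colourable graphs}
We show that property (a) holds with $R=R_j$ and $E=E_{j,t}$, for all $j$ and $t$.

Take real projections $e_{x,c}$ of size $m$ as above. The projection $\bigoplus_{h\in\mathbb Z/3}e_{x,c+h}$ has rank $m$. Let $U^0_{x,c}=W^0_{x,c}$ be a real isometry onto its range. In the random blocks of $M$, put $M^0_{ii'}=(W_i^0)^*W_{i'}^0$. The only nonzero blocks of $\Xi^0$ then come from edges, so $|\Xi^0|\le1/(2j)$ if $\epsilon$ is small enough. This configuration arises from a matrix $X^0$ with
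$$
\|X^0\|_F^2\le m(2vt^2+v^2).
$$

Suppose that $\|X-X^0\|\le\delta:=1/(8jd)$. Each block of $\Xi-\Xi^0$ has norm at most $4\delta$, whence $|\Xi|\le1/j$. Each $m\times m$ block of $\Sigma/j$ has norm at most $2$, whence $\|\Sigma\|\le2jd$. Since $d\ge6$, \eqref{upper} gives
$$
d\,C_n\le6\log j+3\log(5d^2)+1\le d\,R_j .
$$
By \eqref{ball}, for all large $m$,
$$
-\frac1{n^2}\log\PP(C_n\le R_j)\le\frac{\beta(2vt^2+v^2)}{2d}+\beta\log(24jd)+\frac{\log2}{n^2}\le E_{j,t}.
$$

\subsection{Step 3: the other graphs}

\begin{lemma}\label{lem-sound}
If the graph is not approximately colourable, there are $j$ and $\eta>0$ such that, for all $m$ and $t$, the inequality $C_n\le R_j+1$ implies $\mathcal N\ge2v+\eta$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $j$ there is a configuration, of some size $m=m_j$, with $C_n\le R_j+1$ and $\mathcal N\le2v+1/j$. All limits below are taken as $j\to\infty$.

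By \eqref{lower}, at most $7dm/\log(1+j)$ singular values of $\Xi$ exceed $j^{-1/2}$. Thus $\Xi=\Xi'+\Xi''$, where $\|\Xi'\|\to0$ and $\frac1m\operatorname{rank}\Xi''\to0$. Let $\Pi_i$ be the orthogonal projection onto the kernel of the $i$th block column of $\Xi''$. Then
\begin{equation}\label{almost}
\tfrac1m\Tr\Pi_i\to1,\qquad\|(U_{i'}^*W_i-M_{i'i})\Pi_i\|\to0\quad\text{for all }i,i'.
\end{equation}
We have the identity
$$
|U_i|^2+|W_i|^2=\tfrac2m\re\Tr(U_i^*W_i\Pi_i)+|(U_i-W_i)\Pi_i|^2+|U_i(I-\Pi_i)|^2+|W_i(I-\Pi_i)|^2 .
$$
By \eqref{almost}, the first term on the right tends to $2$. Summing over $i$ and using the bound on $\mathcal N$, we see that the other three terms tend to $0$. Hence $|U_i-W_i|\to0$ and $|W_i-W_i\Pi_i|\to0$. By \eqref{almost} and the Cauchy--Schwarz inequality,
$$
|W_{i'}^*W_i-\delta_{ii'}I|_1\to0\qquad\text{if }i'=i\text{ or }i'\sim i .
$$

Let $\hat W_i$ be an isometric polar factor of $W_i$. Then $|W_i-\hat W_i|^2\le|W_i^*W_i-I|_1\to0$. Therefore
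$$
|\hat W_{i'}^*\hat W_i|^2\le|\hat W_{i'}^*\hat W_i|_1\to0\qquad(i'\sim i).
$$
For each vertex $x$, the square matrix $Z_x=(\hat W_{x,0},\hat W_{x,1},\hat W_{x,2})$ thus satisfies $|Z_x^*Z_x-I|\to0$. So it is at distance $o(1)$ from a unitary matrix. Let $e_{x,c}$ be the projections onto the ranges of the three block columns of that unitary. They sum to $I_{3m}$, and $|e_{x,c}e_{y,c}|\to0$ for every edge $xy$. The graph is then approximately colourable, which is a contradiction.
\end{proof}

Take $j$ and $\eta$ as in the lemma. We have $\|X\|_F^2\ge t^2m\mathcal N$ and $\E\|X\|_F\le\sqrt n$. For large $t$, Gaussian concentration gives
$$
\PP(C_n\le R_j+1)\le\exp\Bigl(-\frac{\beta n^2}2\Bigl(t\sqrt{(2v+\eta)/d}-1\Bigr)^2\Bigr).
$$
The coefficient of $t^2$ in this exponent exceeds the one in $E_{j,t}$. So property (b) holds with $R_j$ and $E_{j,t}$ once $t$ is large enough.

\subsection{Step 4: conclusion}
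Suppose that the algorithm exists. Given a graph, run it in parallel on the instances indexed by all pairs $(j,t)$. By Steps 2 and 3, some run answers (b) if and only if the graph is not approximately colourable. These graphs would then form a recursively enumerable set, which is impossible. \qed

\section{Further Results and Remarks}\label{further}

\subsection{The centered case with a continuous profile}

\begin{coro}
Consider \eqref{model} with $\Lambda_n=0$, $N\le n$, $N/n\to c>0$ and any continuous profile $\sigma\ge0$. Let $J_j$ be the function given by Theorem \ref{th-outage} for the profile $\sigma_j(u,v)=\sigma(\lceil ju\rceil/j,v)$. Then $J_j$ converges locally uniformly on $(0,\infty)$ to a function $J$, and
$$
\lim_{n\to\infty}\frac1{n^2}\log\PP(C_n\le R)=-\frac\beta2J(R)\qquad(R>0).
$$
\end{coro}

\begin{proof}
Build all the channels from one Ginibre matrix $X$, and let $C_n^{(j)}$ correspond to $\sigma_j$. We have $C_n^{(j)}\le\|\sigma\|_\infty^2\|X\|^2$. By \eqref{ball}, the convex functions $J_j$ are therefore locally bounded on $(0,\infty)$, uniformly in $j$. So they form a precompact family. Let $J$ be any limit point.

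The function $y\mapsto\log(1+y^2)$ is $1$-Lipschitz, so
$$
|C_n-C_n^{(j)}|\le\|\sigma-\sigma_j\|_\infty\,n^{-1/2}\|X\|_F .
$$
Given $\epsilon,L>0$, it follows that $\PP(|C_n-C_n^{(j)}|>\epsilon)\le e^{-Ln^2}$ for large $j$. Hence every limit point of $-\frac2{\beta n^2}\log\PP(C_n\le R)$ lies between $J(R+\epsilon)$ and $J(R-\epsilon)$. Letting $\epsilon\to0$ gives the formula. It also shows that the limit point $J$ is unique.
\end{proof}

\subsection{Computing the exponent}
For a block channel, (A-\ref{A3}) means that $\ell_a^2\le\sigma_{aa}^2/d$ for every $a$. The constants in \eqref{geometric} are effective. The moments of each iterate, started at $s=0$, can be computed by polynomial approximation and the moment rules for free variables. So $r(\theta)$ can be computed to any precision at rational $\theta$. Since $r$ is monotone and tends to $0$, the same is true of $J(R)$. The problem of Theorem \ref{th-undec} is thus decidable on this class.

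\subsection{The role of the symmetry}
Circle invariance cannot be removed from Theorem \ref{th-lsi}. On $\C$, take
$$
\phi(z)=|z-L|^2+\tfrac15L^2\log(1+\rho|z|^2/L^2),
$$
with $\rho$ large and fixed. The other hypotheses hold uniformly in $L$. However, $L^{-2}\phi(Lz)$ does not depend on $L$ and has two strict local minima. The logarithmic Sobolev constant therefore diverges as $L\to\infty$.

When $\Lambda\ne0$, the law $\PP_k$ of $X$ is in general not circle invariant. This is why Section \ref{sec-system} applies the inequality to $V$, whose law always is.

\subsection{Scope}
The results concern Gaussian entries and the lower tail of $C_n$. They do not give a full large deviation principle for the eigenvalue distribution. We do not claim that the constant one in (A-\ref{A3}) is the exact threshold of computability. Theorem \ref{th-undec} also leaves open whether the exponent exists, as a limit, for every block channel.

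\begin{thebibliography}{99}

\bibitem{AGZ} G. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Springer, 1985.

\bibitem{BC} F. Barthe and D. Cordero-Erausquin. A Gaussian correlation inequality for plurisubharmonic functions. arXiv:2207.03847.

\bibitem{BG} G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108, 1997.

\bibitem{Ber} B. Berndtsson. Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions. \emph{Math. Ann.} 312, 1998.

\bibitem{CCSW} Y. Chen, S. Chewi, A. Salim and A. Wibisono. Improved analysis for a proximal algorithm for sampling. In \emph{Conference on Learning Theory}, 2022.

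\bibitem{CS} B. Collins and P. \'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.} 264, 2006.

\bibitem{CE} D. Cordero-Erausquin. On Berndtsson's generalization of Pr\'ekopa's theorem. \emph{Math. Z.} 249, 2005.

\bibitem{DGH} R. Ducatez, A. Guionnet and J. Husson. Large deviation principle for the largest eigenvalue of random matrices with a variance profile. arXiv:2403.05413.

\bibitem{Gui} A. Guionnet. Large deviations upper bounds and central limit theorems for non-commutative functionals of Gaussian large random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 341--384, 2002.

\bibitem{GM} A. Guionnet and \'E. Maurel-Segala. Matrix models at low temperature. arXiv:2210.05239.

\bibitem{GS} A. Guionnet and D. Shlyakhtenko. Free diffusions and matrix models with strictly convex interaction. \emph{Geom. Funct. Anal.} 18, 2009.

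\bibitem{GZ} A. Guionnet and O. Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 188, 2002.

\bibitem{HLN06} W. Hachem, P. Loubaton and J. Najim. The empirical distribution of the eigenvalues of a Gram matrix with a given variance profile. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.

\bibitem{HLN07} W. Hachem, P. Loubaton and J. Najim. Deterministic equivalents for certain functionals of large random matrices. \emph{Ann. Appl. Probab.} 17, 2007.

\bibitem{HLN08} W. Hachem, P. Loubaton and J. Najim. A CLT for information-theoretic statistics of Gram random matrices with a given variance profile. \emph{Ann. Appl. Probab.} 18, 2008.

\bibitem{Har} S. J. Harris. Universality of graph homomorphism games and the quantum coloring problem. arXiv:2305.18116.

\bibitem{HP} F. Hiai and D. Petz. Eigenvalue density of the Wishart matrix and large deviations. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1, 1998.

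\bibitem{Jek} D. Jekel. An elementary approach to free entropy theory for convex potentials. \emph{Anal. PDE} 13, 2020.

\bibitem{Jek26} D. Jekel. On counterexamples to the unification of free entropy. arXiv:2610.27243.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.

\bibitem{KMMC} P. Kazakopoulos, P. Mertikopoulos, A. L. Moustakas and G. Caire. Living at the edge: a large deviations approach to the outage MIMO capacity. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem{KPS} S.-J. Kim, V. Paulsen and C. Schafhauser. A synchronous game for binary constraint systems. \emph{J. Math. Phys.} 59, 2018.

\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\bibitem{Pee} R. Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. \emph{Combinatorica} 16, 1996.

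\bibitem{Rot} O. S. Rothaus. Hypercontractivity and the Bakry--Emery criterion for compact Lie groups. \emph{J. Funct. Anal.} 65, 1986.

\end{thebibliography}

\end{document}
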